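\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\title{On the exact range of exponent $4$ for looped mod $2$ Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq5$ we determine the largest skeleton of the double loop space of the $n$-dimensional mod $2$ Moore space on which the $4$-th power map is null homotopic. For $n\equiv0,1\pmod4$ we do the same for the $j$-fold loop spaces with $4\leq j\leq n-2$. We also show that $4$ annihilates the homotopy groups through degree $4n-6$ when $n\equiv1\pmod4$, and through degree $4n+4$ when $n\equiv0\pmod 4$.
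\end{abstract}

\maketitle

\section{Introduction}

The identity map of the Moore space $P^n(2)=S^{n-1}\cup_2e^n$, $n\geq3$, has order $4$, and Barratt~\cite{Barratt} showed that $8$ annihilates its metastable homotopy. For $n\equiv2,3\pmod4$, elements of order $8$ do occur in the metastable range; see~\cite{CW} and the introduction of~\cite{MW}. For $n\equiv0\pmod4$, $n>4$, Mikhailov and Wu~\cite{MW} proved that the power map $4$ of $\Omega^2P^n(2)$ is null homotopic on the $(4n-9)$-skeleton, so that $4\cdot\pi_k(P^n(2))=0$ for $k\leq4n-7$. Their work leaves two questions: how far the null homotopy extends, and what happens when $n\equiv1\pmod4$.

Our first result gives the exact range in every congruence class.

\begin{thm}\label{thmA}
Let $n\geq5$. The power map $4\colon\Omega^2P^n(2)\to\Omega^2P^n(2)$ is null homotopic on $\sk_d(\Omega^2P^n(2))$ if and only if
$$
d\leq\begin{cases}4n-8,& n\equiv0\pmod4,\\ 2n-4,& n\equiv1,3\pmod4,\\ 2n-5,& n\equiv2\pmod4.\end{cases}
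$$
\end{thm}

So the theorem of~\cite{MW} does not extend as it stands to $n\equiv1\pmod4$. It does extend after looping twice more.

\begin{thm}\label{thmB}
Let $n\geq5$ and $j\geq4$. The power map $4$ of $\Omega^jP^n(2)$ is null homotopic on $\sk_d(\Omega^jP^n(2))$ if
$$
d+j\leq\begin{cases}4n-5,& n\equiv0\pmod4,\\ 4n-6,& n\equiv1\pmod4.\end{cases}
$$
For $4\leq j\leq n-2$ both bounds are best possible.
\end{thm}

The first part of the next theorem is an immediate consequence, and it settles the metastable exponent in the remaining congruence class. The second part goes beyond the ranges of Theorems~\ref{thmA} and~\ref{thmB}.

\begin{thm}\label{thmC}
Let $n\geq5$.
\begin{enumerate}
\item If $n\equiv1\pmod4$, then $4\cdot\pi_k(P^n(2))=0$ for $k\leq4n-6$.
\item If $n\equiv0\pmod4$, then $4\cdot\pi_k(P^n(2))=0$ for $k\leq4n+4$.
\end{enumerate}
\end{thm}

For $n=5$, part (1) agrees with the groups computed by Wu~\cite{Wu1} and Zhu~\cite{Zhu}. We do not claim that Theorem~\ref{thmC} is sharp, and we do not locate the first element of order $8$. Chen and Wu~\cite{ChenWu} found such elements in degree $10n-14$ for $n\equiv0\pmod4$, and in degree $14n-20$ for $n\equiv1\pmod4$.

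Our starting point is the method of~\cite{MW}: expand the $4$-th power in the Cohen groups, and simplify by shuffle relations and evaluation maps. We carry the expansion through length five and use the Goodwillie tower to control the terms. The quadratic term is removed by a symmetric pairing when $n\equiv0\pmod4$, and by an attaching map of a stunted projective space when $n\equiv1\pmod 4$. In the former case we then show that the quartic term factors through a single Moore space after four loopings. Sharpness in the quartic range is detected by a second Bockstein in the fourth Snaith summand.

Section~\ref{s2} contains the expansion. The quadratic term is treated in section~\ref{s3}, and the quartic term in sections~\ref{s4} and~\ref{s5}. The proofs of Theorems~\ref{thmA} and~\ref{thmB} are completed in section~\ref{s6}, and that of Theorem~\ref{thmC} in section~\ref{s7}.

\section{The $4$-th power map through length five}\label{s2}

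Everything is localized at $2$, and homology has mod $2$ coefficients unless stated otherwise. Throughout,
$$
m=n-1\geq4,\qquad Y=P^m(2),\qquad P=\Sigma Y.
$$
We identify $\Omega P$ with the James construction $J(Y)$, so $H_*(\Omega P)=T(u,v)$ with $|u|=m-1$ and $Sq^1_*v=u$. Let $\iota\colon Y\to\Omega P$ be the inclusion, and let $S=[\iota,\iota]$ be the Samelson product. A symbol such as $[1324]$ denotes the left-normed Samelson product of the coordinates in the indicated order.

A \emph{test map} is a map $\alpha\colon K\to\Omega P$, where $K$ is a suspension with $\dim K\leq6m-7$. It factors through $J_5(Y)$. The power map $4$ is null homotopic on $\sk_d(\Omega^jP)$ exactly when $4\cdot[\Sigma^{j-1}Z,\Omega P]=0$ for all $Z$ of dimension at most $d$.

Let $H_k\colon J(Y)\to J(Y^{\wedge k})$ be the James--Hopf map, formed in lexicographic order. For $f\colon Y^{\wedge k}\to\Omega P$, let $\Gamma(f)$ be $H_k$ followed by the multiplicative extension of $f$. If $k\geq3$ and $\alpha$ is a test map, then $H_k\alpha$ is in the stable range. We regard it as a stable map $K\to Y^{\wedge k}$, and write $f\circ H_k\alpha$ for $\Gamma(f)\circ\alpha$. This expression is additive in $f$.

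We use two standard properties of the stable maps $H_k$; see~\cite{Cohen,Wu2}. First, $1+H_1+H_2+\cdots$ carries loop multiplication to concatenation. Hence it carries Samelson products of maps defined on suspensions to commutators. Second, since $Y$ and $K$ are suspensions, $H_k\alpha$ is annihilated by every component of the reduced unshuffle coproduct. These are the \emph{shuffle relations}.

\begin{lem}\label{expansion}
For every test map $\alpha$,
$$
4\alpha=\Gamma(2S)\circ\alpha+t\circ H_4\alpha,
$$
where $t=[1432]-[1234]-[1243]-[1324]-[1342]-[1423]$.
\end{lem}
\begin{proof}
In the integral Cohen group~\cite{Cohen} there are multilinear Lie elements $t_k$ of length $k$ such that
$$
(x_1\cdots x_5)^4=\Gamma(4\iota)\Gamma(t_2)\Gamma(t_3)\Gamma(t_4)\Gamma(t_5).
$$
This identity holds in $[J_5(Y),\Omega P]$. There $\Gamma(4\iota)$ is trivial, and only the classes of the $t_k$ modulo $4$ matter.

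Apply the Magnus representation $x_i\mapsto1+y_i$. On the left, a word in $k$ distinct letters with $r$ descents has coefficient $\binom{k+3-r}{k}$. For $k=2$ this gives $t_2=-6S$. So modulo $4$ the only contribution in length four on the right is $t_4$. The coefficient of $[1bcd]$ in $t_4$ is that of the word $y_1y_by_cy_d$. On the left this is $35$, $15$ or $5$ for $r=0,1,2$. Thus $t_4\equiv t\pmod4$.

Let $k=3$ or $5$, and let $d_k\in\Z[\Sigma_k]$ be the Dynkin operator of left-normed bracketing. Interpret the identity as one between natural coalgebra maps of the tensor algebra, and evaluate on a Lie element of length $k$. As $k$ is prime, only $\Gamma(4\iota)$ and $\Gamma(t_k)$ contribute on the right. Hence $t_kd_k=(4-4^k)[1\cdots k]$. The Dynkin operator is the convolution of the antipode with the degree operator, so the shuffle relations give $d_kH_k\alpha=kH_k\alpha$. Therefore $t_k\circ H_k\alpha=k^{-1}t_kd_k\circ H_k\alpha=0$.
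\end{proof}

For $h\colon Y^{\wedge2}\to\Omega P$, let $h_{ab}$ denote $h$ applied to coordinates $a,b$.

\begin{lem}\label{symmetric}
Suppose that $h$ is invariant up to homotopy under switching the factors. Then, for every test map $\alpha$,
$$
\Gamma(2h)\circ\alpha=\pm\bigl([h_{13},h_{24}]+2[h_{14},h_{23}]\bigr)\circ H_4\alpha .
$$
\end{lem}
\begin{proof}
Define $J(Y)\wedge J(Y)\to\Omega P$ by
$$
(y_1\cdots y_r)\wedge(y'_1\cdots y'_s)\longmapsto\prod_a\prod_bh(y_a\wedge y'_b).
$$
Its composite with the reduced diagonal annihilates $\alpha$. In $[Y^{\times5},\Omega P]$, which contains $[J_5(Y),\Omega P]$, this composite is $\prod_a\prod_{b\neq a}h_{ab}$. Here $h_{ab}=h_{ba}$, factors sharing an index commute, and triple commutators vanish. Collect the product into $\prod_{a<b}h_{ab}^2=\Gamma(2h)$. For $a<b<c<d$, the pairs $(h_{ab},h_{cd})$, $(h_{ac},h_{bd})$ and $(h_{ad},h_{bc})$ require $0$, $1$ and $2$ interchanges respectively. This gives the formula.
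\end{proof}

\section{The quadratic obstruction}\label{s3}

\subsection{Preliminaries}
Let $T_k$ be the $k$-th Goodwillie approximation to the identity functor, evaluated at $P$. Let $\Omega^\infty L_k$ be the fibre of $T_k\to T_{k-1}$, and let $R_k$ be the fibre of $P\to T_{k-1}$. We need the following facts.
\begin{enumerate}
\item[(G1)] The fibrations $T_k\to T_{k-1}$ are principal, $T_1=Q(P)$, and $L_2=\Sigma^{-1}(P\wedge P)_{h\Sigma_2}$. The space $R_k$ is $k(m-1)$-connected, and there is a fibre sequence $R_{k+1}\to R_k\to\Omega^\infty L_k$ \cite{Goodwillie,Johnson}.
\item[(G2)] The fibre of $T_3\to T_1$ is an infinite loop space \cite[Theorem 4.2]{ADL}.
\item[(G3)] $H_*(L_3)$ has rank one in degrees $3m-1$ and $3m$, and is zero otherwise. $H_*(L_4)$ is zero below degree $4m-2$, and has rank one in that degree. This is read off from the basis in~\cite{AC}.
\end{enumerate}
Since the fibrations are principal, the Samelson product of a map that lifts to $\Omega R_k$ with any other map lifts to $\Omega R_{k+1}$.

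We also use Kuhn's theorem~\cite{Kuhn} that, for connected $X$, evaluation is compatible with the Snaith splittings
$\Sigma^\infty\Omega^j\Sigma^jX\simeq\bigvee_kD_k(\R^j;X)$.
In particular, for $\alpha\colon\Sigma^{j-1}Z\to\Omega\Sigma^jX$, the stable map $H_k\alpha$ factors through
\begin{equation}\label{evaluation}
\Sigma^{j-1}D_k(\R^j;X)\longrightarrow(\Sigma^{j-1}X)^{\wedge k}.
\end{equation}
For $k=2$ this is the collapse onto the part lying over the top cell of $\RP^{j-1}$.

Let $M=S^0\cup_2e^1$ be the Moore spectrum, with inclusion $i$ and pinch map $q$. Let $\bar\eta\colon\Sigma M\to S^0$ extend $\eta$, and let $\tilde\eta\in\pi_2M=\Z/4$ lift $\eta$. Recall that $2\,\id_M=i\eta q$, that $\pi_5M=0$, and that
$$
[\Sigma M,M]=\Z/2\{i\bar\eta\}\oplus\Z/2\{\tilde\eta q\},\qquad \eta\wedge\id_M=i\bar\eta+\tilde\eta q.
$$
The elements of this group are distinguished by $Sq^2$ in their cones.

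Put $N=M\wedge M$, with switching map $\tau$. The duality maps $c\colon S^1\to N$ and $e\colon N\to S^1$ generate $\pi_1N=\Z/4$ and $[N,S^1]=\Z/4$. They satisfy
$$
2c=(i\wedge i)\eta,\qquad 2e=\eta(q\wedge q),\qquad ec=0 .
$$
The maps $1\wedge i$ and $c$ identify the $1$-skeleton of $N$ with $M\vee S^1$. The group $\pi_2N=(\Z/2)^2$ is generated by $i\wedge\tilde\eta$ and $\tilde\eta\wedge i$. We suppress suspensions of stable maps. Note that $Y^{\wedge2}=\Sigma^{2m-2}N$ has switching map $(-1)^{m-1}\tau$.

\subsection{The second layer}
Shift $L_2$ to a spectrum $L$ with bottom cell in degree $0$. Let $x,y\in H_*(P)$ have degrees $m,m+1$. A basis of $H_*(L)$ consists of $r_k=Q^{m+k}x$ in degree $k$, $s_k=Q^{m+1+k}y$ in degree $k+2$ (for $k\geq0$), and $W=xy$ in degree $1$. By~\cite{CLM},
\begin{gather*}
Sq^1_*W=r_0,\qquad Sq^1_*r_k=(m+k-1)r_{k-1},\qquad Sq^1_*s_k=(m+k)s_{k-1},\\
Sq^2_*s_0=r_0,\qquad Sq^2_*s_1=r_1,\qquad Sq^2_*r_2=\tbinom m2r_0 .
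\end{gather*}
For odd $m$, the second Bockstein satisfies $\beta_2s_0=W+r_1$. Thus $H_1(L;\Z)$ is $\Z/2$ for even $m$ and $\Z/4$ for odd $m$. The generator of $H_2(L;\Z)=\Z/2$ reduces to $s_0$ for even $m$ and to $r_2$ for odd $m$. Whitehead's exact sequence gives
\begin{equation}\label{eta}
\eta\cdot\pi_0L=0\quad\Longleftrightarrow\quad m\not\equiv1\pmod4,
\end{equation}
and shows that in these cases $\pi_1L\cong H_1(L;\Z)$ and the Hurewicz map vanishes on $\pi_2L$.

\begin{lem}\label{signs}
We have $\tau c=-c$ and $e\tau=e$.
\end{lem}
\begin{proof}
The statement does not involve $m$, so take $m\equiv1\pmod4$. The projection $g\colon N\to L$ to homotopy orbits satisfies $g\tau=-g$, and $gc$ has order $4$ by~\eqref{eta}. As $\tau c=\pm c$, the sign is minus. Dualizing gives $e\tau=e$, because the dual of $M$ is $\Sigma^{-1}M$, whose switching map is $-\tau$.
\end{proof}

\begin{lem}\label{quadratic}
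The map $2S$ is null homotopic on the bottom cell of $Y^{\wedge2}$. Moreover:
\begin{enumerate}
\item If $m$ is even, then $2S=\omega\tilde\eta(q\wedge q)$ for some $\omega\colon P^{2m-1}(2)\to\Omega P$ that lifts to $\Omega R_2$.
\item If $m\equiv3\pmod4$, there is $\lambda\colon S^{2m-1}\to\Omega P$, lifting to $\Omega R_2$ and with Hurewicz image $[u,v]$, such that $2S=2\delta\lambda e$ for some $\delta\in\{0,1\}$.
\end{enumerate}
\end{lem}
The spherical class $\lambda$ is the one studied in~\cite{CW} and used in~\cite{MW}.
\begin{proof}
By (G1), a lift of $S$ to $\Omega R_2$ corresponds to a stable map $g\colon N\to L$. The map $2g=g(1\wedge i\eta q)$ vanishes on the bottom cell. In cases (1) and (2) it vanishes on the $1$-skeleton by~\eqref{eta}, so $2g=\zeta(q\wedge q)$ with $\zeta\in\pi_2L$.

Extend the bottom cell of $L$ to a map $M\to L$, with cofibre $L'$. Then $L'$ is $0$-connected, and $\pi_1L\to\pi_1L'$ is onto. The image of $\zeta$ in $\pi_2L'$ has zero Hurewicz image, so it is a multiple of $\eta$. Hence $\zeta$ is the sum of an element from $\pi_2M$ and an element $\zeta'\eta$ with $\zeta'\in\pi_1L$. We have $\zeta'\eta(q\wedge q)=2\zeta'e$. For even $m$ this is zero, which proves (1).

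For $m\equiv3\pmod4$, choose $M\to L$ with homology image spanned by $r_0,r_1$. The class $s_1$ is integral and $Sq^2_*s_1=0$ in $L'$, so $s_1$ is spherical in $L'$. Its boundary generates $\pi_2M$, since $Sq^2_*s_1=r_1$ in $L$. Thus $\pi_2M\to\pi_2L$ is zero, and $2g=2\delta\lambda e$ for a generator $\lambda$ of $\pi_1L$.

Finally, consider $H_1(L)\cong H_{2m-1}(\Omega R_2)\to H_{2m-1}(\Omega P)$. Its image contains $[u,v]$, because $S$ lifts. It kills $r_1$, by naturality and $H_{2m-1}(\Omega S^m)=0$. So the Hurewicz image $W+r_1$ of $\lambda$ maps to $[u,v]$.
\end{proof}

\subsection{The elimination of the quadratic obstruction}

\begin{prop}\label{vanishing}
Suppose that $m\equiv3\pmod4$ and $j=2$, or that $m\equiv0\pmod4$ and $j=4$. If $K=\Sigma^{j-1}Z$ has dimension at most $4m-3$, then $4\cdot[K,\Omega P]=0$.
\end{prop}
\begin{proof}
Let $\alpha\colon K\to\Omega P$. We first show that $4\alpha$ is trivial in $\Omega T_3$. Fourfold Samelson products vanish there, so by Lemma~\ref{expansion} it suffices to treat $\Gamma(2S)\circ\alpha$.

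Let $m\equiv3\pmod4$. By Lemma~\ref{signs}, Lemma~\ref{symmetric} applies to $h=\delta\lambda e$. The product $[h,h]$ is trivial in $\Omega T_3$ by (G2).

Let $m\equiv0\pmod4$. By Lemma~\ref{quadratic}, the adjoint of $\Gamma(2S)\circ\alpha$ is a composite
$$
\Sigma^4Z\xrightarrow{\ H\ }S^{2m+1}\xrightarrow{\ \tilde\eta\ }P^{2m}(2)\longrightarrow R_2\longrightarrow P,
$$
where $H$ is the Hopf invariant of $\Sigma^4Z\to P\to S^{m+1}$. By~\eqref{evaluation}, $H$ factors stably through the pinch map $\Sigma^{m+1}\RP_{m-3}^m\to S^{2m+1}$. In the cohomology of $\RP^m_{m-3}$, the operation $Sq^2$ is zero in degree $m-3$ and nonzero in degree $m-2$. So this spectrum is a suspension of the cone on $\tilde\eta q\colon\Sigma M\to M$. Its cofibre sequence shows that the pinch map followed by $\tilde\eta$ is null. Thus $\tilde\eta H$ is stably null, and by (G2) the displayed composite is trivial in $T_3$.

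In both cases $4\alpha$ lifts to $\Omega R_4$. By (G1) and (G3), this space is $(4m-4)$-connected and $G=H_{4m-3}(\Omega R_4;\Z)$ is cyclic. The product $[1234]$ lifts to $\Omega R_4$. It sends $Sq^1_*(uvuv)$, the reduction of an integral class of order $2$, to $[[[u,v],u],u]\neq0$ in $H_*(\Omega P)$. Hence $G=\Z/2$, and $G$ injects into $H_*(\Omega P)$.

By dimension, the lift of $4\alpha$ is determined by its effect on $H_{4m-3}$. This effect is zero, since $4\alpha$ is zero on reduced mod $2$ homology.
\end{proof}

\section{The quartic obstruction for $n\equiv0\pmod4$}\label{s4}

In this section $m\equiv3\pmod4$, so $m\geq7$. Put $\lambda_3=[\lambda,\iota]$ and $\lambda_4=[[\lambda,\iota],\iota]$. Their domains are $S^{2m-1}\wedge Y$ and $S^{2m-1}\wedge Y^{\wedge2}=\Sigma^{4m-3}N$. Let $e_k\colon Y^{\wedge3}\to S^{2m-1}\wedge Y$ retain coordinate $k$ and apply $e$ to the other two. By Lemma~\ref{signs}, $\Sigma_3$ permutes $e_1,e_2,e_3$.

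\begin{lem}\label{triple}
There is $\kappa\in\Z/4$ such that $[123]=\kappa\lambda_3(e_2-e_1)$.
\end{lem}
\begin{proof}
Both $[123]$ and $\lambda_3$ lift to $\Omega R_3$. The map $\lambda_3$ is injective in homology, so by (G3) its lift gives a stable equivalence $P^{3m}(2)\simeq L_3$. Since $3m+1\leq4m-4$, (G1) gives $[123]=\lambda_3g$ for some $g$. Replacing $g$ by $gd_3/3$, we may assume that $g$ is antisymmetric in the first two coordinates and that $g\rho=0$, where $\rho$ is the average of the three cyclic permutations.

The image of the idempotent $1-\rho$ on $Y^{\wedge3}$ has homology spanned by $uuv+uvu$, $uvu+vuu$ and the two classes obtained by exchanging $u$ and $v$. The map $(e_1-e_2,e_2-e_3)$ is a homology isomorphism from this image to a wedge of two copies of $S^{2m-1}\wedge Y$. As $[M,M]=\Z/4$, we obtain $g=\sum a_ke_k$ for unique $a_k\in\Z/4$ with $\sum a_k=0$. Antisymmetry gives $a_1=-a_2$, and so $a_3=0$.
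\end{proof}

Let $\ell=H_4\lambda_4\colon\Sigma^{4m-3}N\to Y^{\wedge4}$.

\begin{lem}\label{quartic}
There are maps $\theta\colon Y^{\wedge4}\to\Sigma^{4m-3}N$ and $\chi\colon Y^{\wedge4}\to S^{4m-2}$, with $\theta\ell=0$ and $\chi\ell=0$, such that for every test map $\alpha$,
$$
4\alpha=\bigl(\lambda_4\theta+[\lambda,\lambda]\chi\bigr)\circ H_4\alpha .
$$
\end{lem}
\begin{proof}
Let $\langle ab\rangle\colon Y^{\wedge4}\to S^{2m-1}\wedge Y^{\wedge2}$ retain coordinates $a,b$, in that order, and apply $e$ to the other two. By Lemma~\ref{triple}, $[1bcd]=\kappa\lambda_4(\langle bd\rangle-\langle1d\rangle)$. Therefore
$$
t=\kappa\lambda_4\bigl(2\langle13\rangle+2\langle14\rangle-\langle23\rangle-\langle32\rangle-\langle24\rangle+\langle42\rangle-\langle34\rangle-\langle43\rangle\bigr).
$$
Encode $\langle ab\rangle$ by the word with $\mathsf p$ in position $a$, $\mathsf q$ in position $b$, and $\mathsf z$ in the other two positions. By the shuffle relations, shuffle products of nonempty words vanish on $H_4\alpha$. Modulo such products, $w_1\mathsf pw_2$ equals $(-1)^{|w_1|}\mathsf p$ followed by the shuffle product of $w_2$ with the reverse of $w_1$. This gives
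\begin{gather*}
\langle32\rangle\equiv-\langle23\rangle,\qquad\langle42\rangle\equiv-\langle13\rangle,\qquad\langle43\rangle\equiv-\langle12\rangle,\\
\langle24\rangle\equiv-\langle13\rangle-2\langle14\rangle,\qquad\langle34\rangle\equiv\langle12\rangle+\langle13\rangle+\langle14\rangle .
\end{gather*}
By Lemmas~\ref{expansion}, \ref{symmetric} and~\ref{quadratic}, the asserted formula holds with
$$
\theta=\kappa(\langle13\rangle-\langle14\rangle),\qquad\chi=\pm\delta\,e\circ(\langle13\rangle+2\langle14\rangle).
$$

We have $H_2\lambda=\pm c$, and the other stable Hopf invariants of $\lambda$ vanish. Write $x,y$ for the two $Y$-coordinates in the domain of $\ell$, and use subscripts for positions in $Y^{\wedge4}$. Then
$$
\pm\ell=[[c,x],y]=c_{12}x_3y_4-x_1c_{23}y_4-y_1c_{23}x_4+y_1x_2c_{34}.
$$
Up to one overall sign, duality and Lemma~\ref{signs} give the contraction rules
$$
e_{bd}c_{ab}x_d=x_a,\qquad e_{ad}c_{ab}x_d=-x_b,\qquad e_{ab}c_{ab}=0.
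$$
(These are the rules of the marked Brauer category~\cite{KT}.) Applying $\langle13\rangle$ to the four signed terms gives $\tau,1,\tau,\tau$. Applying $\langle14\rangle$ gives $1,0,0,-\tau$. Since $4\,\id_N=0$, both sums equal $1-\tau$. Thus $\theta\ell=0$, and $\chi\ell=0$ because $e(1-\tau)=0$.
\end{proof}

\section{Some lemmas on the fourth Snaith summand}\label{s5}

For $1\leq j\leq n-2$ put
$$
F_j=\Sigma^{j-1-(4m-3)}D_4(\R^j;P^{n-j}(2)).
$$
This spectrum has dimension $3$. Evaluation gives maps $F_j\to F_{j-1}$, which induce homology suspension, and $F_1=\Sigma^{-1}M^{\wedge4}$ is the shift of $Y^{\wedge4}$.

Now let $x,y\in H_*(\Omega^jP)$ be the classes of weight one, in degrees $m-j$ and $m+1-j$. Using Browder brackets, and upper indices also for the top operation, set
\begin{gather*}
w=[x,y],\qquad A=[x,[x,w]],\qquad B=[y,[x,w]],\qquad E=[y,[y,w]],\\
z_k=Q^{2m-k}Q^my,\qquad z'=Q^{2m-2}Q^{m-1}y,\qquad f_k=Q^{2m-1-k}w.
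\end{gather*}
By Cohen's calculation \cite[Chapter III]{CLM}, for $j\geq4$ a basis of $H_*(F_j)$ in nonnegative degrees is
$$
\begin{array}{c|c|c|c|c}
\text{degree}&3&2&1&0\\ \hline
\text{basis}&z_0&z_1,\ E&z_2,\ f_0,\ B&z_3,\ z',\ f_1,\ A
\end{array}
$$
We have $Sq^1_*w=Sq^2_*w=0$ and $Sq^1_*Q^my=w+(m-1)Q^{m-1}y$. The Nishida and Cartan formulas of \cite[Chapter III]{CLM} then give
\begin{equation}\label{operations}
\begin{gathered}
Sq^1_*z_0=z_1+E,\quad Sq^1_*z_2=z_3,\quad Sq^1_*B=A,\quad Sq^1_*f_1=f_2,\\
Sq^1_*z_1=Sq^1_*E=Sq^1_*f_0=0,\\
Sq^2_*E=A,\quad Sq^2_*B=0,\quad Sq^2_*f_0=mf_2,\\
Sq^2_*z_1=z_3+f_1\quad\text{for odd }m.
\end{gathered}
\end{equation}
The classes $f_2$ and $Sq^1_*z'=Q^{2m-3}Q^{m-1}y$ are linearly independent. So the $Sq^1_*$-homology of $H_*(F_j)$ vanishes in degree $0$.

In $H_*(F_1)$ the classes $z_0$ and $f_0$ become $v^4$ and $[u,v]^2$. The classes $A,B,E$ become the corresponding commutators, and the other listed basis elements become zero.

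The group $H_3(F_2)$ has basis $z_0$, and $H_2(F_2)$ has basis $E$, $(Q^my)^2$. The operation $Sq^2_*$ sends the latter two classes to $A$ and $(Sq^1_*Q^my)^2\neq0$. Hence
\begin{equation}\label{Ftwo}
\begin{gathered}
Sq^1_*\text{ is injective on }H_3(F_2)\text{ and zero on }H_2(F_2),\\
Sq^2_*\text{ is injective on }H_2(F_2).
\end{gathered}
\end{equation}

For the rest of this section let $m\equiv3\pmod4$. Since $\dim F_4=3$, there is a map $p\colon F_4\to\Sigma^2M$ with $p_*z_1\neq0$ and $p_*E=0$. By~\eqref{operations}, $p_*z_0\neq0$. So $qp$ is the pinch map onto the top cell, which generates $[F_4,S^3]=\Z/2$. In particular, every map from $F_4$ to a $2$-connected spectrum factors through $p$.

\begin{prop}\label{factor}
The composites $F_4\to F_1\xrightarrow{\theta}N$ and $F_4\to F_1\xrightarrow{\chi}S^1$ have the forms $\theta'p$ and $\chi'p$.
\end{prop}
\begin{proof}
We keep the names $\theta,\chi$ for the composites. The domain of $\lambda_4$ is a triple suspension, so $\ell$ lifts to $\tilde\ell\colon N\to F_4$. Projection to $F_1$ shows that $\tilde\ell_*(vv)\equiv E$ modulo $z_1$, and that $\tilde\ell_*(uv)\equiv B$ modulo $z_2$. The relation $Sq^2_*(vv)=Sq^1_*(uv)=uu$ and~\eqref{operations} then force
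$$
\tilde\ell_*(vv)=E,\qquad\tilde\ell_*(uv)=B,\qquad\tilde\ell_*(uu)=A.
$$
In particular $p\tilde\ell=0$, as $\dim N=2$.

\emph{The map $\theta$.} It is zero in homology. Indeed, it kills $A,B,E$ because $\theta\ell=0$, it kills $v^4$ by dimension, and $[u,v]^2=B+Sq^2_*v^4$ in $H_*(F_1)$.

The Steenrod module $H^*(N)$ has generators $a,b$ of degrees $0,1$. Through degree $4$ its relations are generated by
$$
Sq^2a+Sq^1b,\qquad Sq^2Sq^1a,\qquad Sq^2b,\qquad Sq^4a,
$$
and there are no relations among these in that range. So the second stage of a minimal Adams resolution of $N$ is $2$-connected. Also, the group $\mathrm{Ext}^{1,1}(H^*N,H^*F_4)$ over the Steenrod algebra is dual to the space of quadruples
$(g_1,g_2,g_3,g_4)\in H_1\oplus H_2\oplus H_2\oplus H_3$ of classes of $F_4$ satisfying
$$
Sq^2_*g_1+Sq^1_*Sq^2_*g_2+Sq^4_*g_4=0,\qquad Sq^1_*g_1+Sq^2_*g_3=0 .
$$
Project the first equation to $F_1$. Its first two terms vanish there, while $Sq^4_*v^4=u^4$. Hence $g_4=0$. By~\eqref{operations}, the solution space has basis
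$$
(B,0,E,0),\qquad(0,E,0,0),\qquad(f_0,z_1,0,0).
$$
The first two come from solutions in $N$ under $\tilde\ell$, so the class of $\theta$ vanishes on them.

Let $g\colon\Sigma^2M\to N$ extend an element of $\pi_2N$ detected by the relation $Sq^2Sq^1a$. The class of $gp$ is zero on the first two solutions and nonzero on the third. So either $\theta$ or $\theta-gp$ has Adams filtration at least $2$. That map lifts to a $2$-connected spectrum, and hence factors through $p$.

\emph{The map $\chi$.} The group $H^1(F_1;\Z)$ has exponent $2$, so the pullback of the generator of $H^1(S^1;\Z)$ is the integral Bockstein of some $s\in H^0(F_1)$. This Bockstein is injective on $H^0(N)$, and $\chi\ell=0$, so $s(A)=0$. Therefore $s$ pulls back to zero on $F_4$, and $\chi$ lifts to the $1$-connected cover of $S^1$.

The resulting class in $H^2(F_4)$ vanishes on $E$, since otherwise $\chi\ell=\eta(q\wedge q)=2e\neq0$. After subtracting $\bar\eta p$ if necessary, it vanishes on $z_1$ as well. The map then lifts to the $2$-connected cover, and so factors through $p$.
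\end{proof}

Let $\alpha\colon\Sigma^3Z\to\Omega P$ be a test map, and let $\xi$ be a lift of $H_4\alpha$ to $\Sigma^{4m-3}F_4$. Lemma~\ref{quartic} and Proposition~\ref{factor} give
\begin{equation}\label{formula}
4\alpha=\bigl(\lambda_4\theta'+[\lambda,\lambda]\chi'\bigr)\circ p\xi,\qquad p\xi\colon\Sigma^3Z\to P^{4m}(2).
\end{equation}
The maps $p\xi$, $\theta'p\xi$ and $\chi'p\xi$ are in the stable range, so this is an equation in $[\Sigma^3Z,\Omega P]$.

\section{Proof of Theorems~\ref{thmA} and~\ref{thmB}}\label{s6}

\subsection{The null homotopies}
Proposition~\ref{vanishing} gives the null homotopies in Theorem~\ref{thmA} for $n\equiv0\pmod4$, and in Theorem~\ref{thmB} for $n\equiv1\pmod4$. For $n\equiv0\pmod4$, formula~\eqref{formula} shows that $4\alpha=0$ when $\dim\Sigma^3Z\leq4m-2$. This gives the null homotopy in the other case of Theorem~\ref{thmB}. The statements for $j>4$ follow from those for $j=4$.

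By Lemma~\ref{quadratic}, $2S$ is null on the $(2m-2)$-skeleton of $Y^{\wedge2}$, and on the $(2m-1)$-skeleton when $m$ is even. If $\dim K$ is at most the dimension in question, then $H_2\alpha$ compresses into that skeleton and $H_4\alpha=0$. Lemma~\ref{expansion} now gives the remaining null homotopies in Theorem~\ref{thmA}.

\subsection{Sharpness in the quartic range}

\begin{lem}\label{detect}
Let $g\colon V\to F_2$ be a map of finite spectra. Let $f\in H_1(V)$ satisfy $g_*f=f_0$, $Sq^1_*f=0$ and $\beta_2f=0$. Suppose that $Sq^2_*f=Sq^1_*Sq^2_*z$ for some $z\in H_2(V)$, possibly zero, with $Sq^1_*z=0$. Then $4g\neq0$.
\end{lem}
\begin{proof}
Otherwise $g$ extends over $V\wedge(S^0\cup_4e^1)$. Evaluating on the class of $e^1$ gives a homomorphism $\phi\colon H_*(V)\to H_{*+1}(F_2)$ that commutes with the Steenrod operations. Since $\beta_2$ is a derivation, $\beta_2\phi(f)=f_0$ modulo the image of $Sq^1_*$. By~\eqref{Ftwo} this image is zero, so $\phi(f)\neq0$.

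On the other hand, $Sq^1_*\phi(z)=0$, so $\phi(z)=0$ by~\eqref{Ftwo}. Then $Sq^2_*\phi(f)=Sq^1_*Sq^2_*\phi(z)=0$, and~\eqref{Ftwo} gives $\phi(f)=0$. This is a contradiction.
\end{proof}

\emph{Theorem~\ref{thmB}.} Let $4\leq j\leq n-2$. Put $r=2$ if $n\equiv0\pmod4$, and $r=1$ if $n\equiv1\pmod4$. Suppose that the power map is null on $Z=\sk_{4n-6+r-j}(\Omega^jP)$. Then the evaluation $\Sigma^{j-2}Z\to\Omega^2P$ has order dividing $4$. Its domain is a suspension, so the same holds stably. By the Snaith splittings, $4g=0$ for $g\colon V\to F_j\to F_2$, where $V$ is the $r$-skeleton of a minimal cell structure on $F_j$.

Take $f=f_0$. We have $\beta_2f=0$, since the $Sq^1_*$-homology vanishes in degree $0$. Take $z=z_1$ for odd $m$, and $z=0$ for even $m$. By~\eqref{operations}, Lemma~\ref{detect} applies and gives a contradiction. This completes the proof of Theorem~\ref{thmB}.

\medskip
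\emph{Theorem~\ref{thmA} for $n\equiv0\pmod4$.} Let $U=\Omega^2S^{2m}$. Its second Snaith summand is $S^{4m-4}\vee S^{4m-3}$. Let $\zeta\in\pi^s_{4m-3}(U)$ be the class of the top sphere. Its reduced diagonal lies in $\pi^s_{4m-3}(U\wedge U)=\Z/2$. By induction on $k$, the $k$-th power map sends $\zeta$ to $k\zeta+\binom k2\zeta'$, where $\zeta'$ is the image of that diagonal under the Hopf construction. Since $2\zeta'=0$, the $4$-th power map sends $\zeta$ to $4\zeta$.

The adjoint of $\lambda$ gives a double loop map $U\to\Omega^2P$. It sends the bottom homology class to $w$ or $w+y^2$, and the latter is not spherical because $Sq^2_*(w+y^2)=x^2$. So the image of $\zeta$ projects to a map $S^1\to F_2$ with Hurewicz image $f_0$. By Lemma~\ref{detect} with $z=0$, four times this map is nonzero. Thus the power map $4$ is nonzero on $\pi^s_{4m-3}(\Omega^2P)$. It is therefore essential on the skeleton of dimension $4m-3=4n-7$.

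\subsection{Sharpness in the quadratic range}
For $n\equiv2\pmod4$, the group $\pi_{2n-2}(P^n(2))$ has an element of order $8$. This is due to Cohen and Wu~\cite{CW} for $n\geq10$, and $\pi_{10}(P^6(2))=\Z/8$ by~\cite{Wu1,Zhu}. So the power map is essential on $\sk_{2n-4}(\Omega^2P)$.

Let $n$ be odd, so $m$ is even, and put $D=D_2(\R^2;P^{m-1}(2))$. The group $H_{2m-2}(D)$ has basis $w,y^2$. We have $Sq^2_*(w+y^2)\neq0$, and $\beta_2w\neq0$ by \cite[Lemma 4.2]{ACL}. So neither $w$ nor $w+y^2$ is stably spherical. By~\eqref{evaluation},
\begin{equation}\label{even}
H_2\colon\pi_{2m-1}(\Omega P)\to\pi_1N\quad\text{takes values in }2\pi_1N,
\end{equation}
where $H_2$ now denotes the Hopf invariant.

Suppose that the power map is null on the skeleton of dimension $2n-3=2m-1$. Then it is null on the second stage $C$ of the configuration space filtration of $\Omega^2P$. By Lemma~\ref{expansion}, the composite
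$$
\Sigma C\longrightarrow\Sigma D\longrightarrow Y^{\wedge2}\xrightarrow{\ 2S\ }\Omega P
$$
is null. The pinch map $\Sigma^2C\to\Sigma^2D$ has a section, because $P$ is a retract of $\Sigma^2C$. Hence $2S$ is null on $\Sigma D$. Since $D$ is the reduced mapping torus of the switching map of $P^{m-1}(2)^{\wedge2}$, there is a cofibre sequence $\Sigma D\to Y^{\wedge2}\xrightarrow{1-\tau}Y^{\wedge2}$. So $2S=g(1-\tau)$ for some $g\colon Y^{\wedge2}\to\Omega P$.

On the $1$-skeleton $M\vee S^1$ of $N$, the maps $1-\tau$, $ce$ and $2\,\id_N$ restrict to
\begin{equation}\label{restrict}
(cq,2c),\qquad(cq,0),\qquad(0,2c)
\end{equation}
respectively. Restricting $2S=g(1-\tau)$ to $M$ gives $gcq=0$, so $gc$ is divisible by $2$. Put $g'=H_2g\in[N,N]$. By~\eqref{even}, $g'c=0$. Since $2c=(i\wedge i)\eta\neq0$, the map $g'$ also vanishes on the bottom cell. By~\eqref{restrict}, $g'$ is a multiple of $ce$ plus a map factoring through $q\wedge q$. Both $e$ and $q\wedge q$ are invariant under $\tau$, so $g'(1-\tau)=0$.

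As $H_2S=1+\tau$, we conclude that $2(1-\tau)=2(1+\tau)=0$. However, by~\eqref{restrict} the map $1-\tau-ce-2\,\id_N$ factors through $q\wedge q$, and so has order at most $2$. Thus $2(1-\tau)=2ce$. Under duality, $ce$ and $\id_N$ both correspond to $\pm c\wedge c\in\pi_2(M^{\wedge4})$, up to a permutation of the factors. So $ce$ has order $4$, a contradiction. This completes the proof of Theorem~\ref{thmA}.

\section{Proof of Theorem~\ref{thmC}}\label{s7}

Part (1) follows from Theorem~\ref{thmB}. For part (2), let $m\equiv3\pmod4$, and write $\pi_s$ for the stable $s$-stem.

\begin{lem}\label{constraints}
Let $\xi\in\pi_{s+2}(F_4)$ and $\gamma=p\xi\in\pi_sM$.
\begin{enumerate}
\item $\eta\gamma\in i\eta\pi_s$.
\item If $q\gamma=0$, then $\gamma=i\gamma'$ for some $\gamma'\in\pi_s$ with $\eta\gamma'=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The image of the cyclic idempotent $\rho$ on $M^{\wedge3}$ has homology basis $u^3$, $Sq^2_*v^3$, $Sq^1_*v^3$, $v^3$. Both possible operations $Sq^2_*$ are nonzero, so this summand is the cone on $\eta\wedge\id_M$; compare~\cite{CW,Wu1}. Let $p'$ be the composite
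$$
F_4\to\Sigma^{-1}M^{\wedge4}\xrightarrow{\ q\wedge1\ }M^{\wedge3}\to M\cup_{\eta\wedge\id}C\Sigma M\to\Sigma^2M.
$$
Then $\eta p'=0$ and $p'_*z_0\neq0$. Hence $qp'=qp$, so $p-p'$ factors through $i$. This proves (1).

Let $F'$ be the fibre of $qp$. It is $2$-dimensional, with the same homology as $F_4$ through degree $2$. On $F'$ we have $p=ig$, where $g\colon F'\to S^2$ has cohomology class dual to $z_1$ in the basis $z_1,E$. By~\eqref{operations}, $Sq^1_*Sq^2_*z_1=f_2\neq0$ and $Sq^1_*Sq^2_*E=0$. So this class lies in the image of $Sq^2Sq^1$, and hence is $Sq^2$ of an integral class. Steenrod's classification of maps from $2$-dimensional spectra to $S^1$ gives $\eta g=0$. If $q\gamma=0$, then $\xi$ lifts to $F'$, and (2) follows.
\end{proof}

Let $\alpha\in\pi_{k-1}(\Omega P)$ with $k\leq4n+4$. Since $m\geq7$, we have $k-1\leq4m+7\leq6m-7$, so $\alpha$ is a test map. By~\eqref{formula}, it suffices to show that $\theta'\gamma=0$ and $\chi'\gamma=0$ for $\gamma=p\xi\in\pi_sM$, where $s=k-4m\leq8$. We use the low stable stems from~\cite{Toda}.

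The element $q\gamma\in\pi_{s-1}$ is killed by $2$, and also by $\eta$ by Lemma~\ref{constraints}(1). So it is $0$, $\eta^3$, $\nu^2$ or $8\sigma$.

Suppose that $q\gamma=\nu^2$ or $8\sigma$. Then $\tilde\eta q\gamma=0$, so $\eta\gamma=i\bar\eta\gamma$, with $\bar\eta\gamma\in\langle\eta,2,q\gamma\rangle$. These Toda brackets are $\varepsilon+\eta\pi_7$ and $\mu+\eta\pi_8$ respectively. Neither meets $\eta\pi_s+2\pi_{s+1}$, which contradicts Lemma~\ref{constraints}(1).

Suppose that $q\gamma=\eta^3$. Then $\gamma=\tilde\eta\eta^2$, which has Adams filtration at least $3$. We have $\chi'\gamma\in\pi_5=0$. The group $\pi_6N=\Z/2$ is generated by $\nu^2$ on the bottom cell. This element has filtration exactly $2$: the class $h_2^2$ is nonzero in the $E_2$-term of $N$, since the $1$-line of the sphere vanishes in stems $5$ and $6$, and no differential can hit it. Thus $\theta'\gamma=0$.

Finally, suppose that $q\gamma=0$. By Lemma~\ref{constraints}(2), $\gamma=i\gamma'$ with $\eta\gamma'=0$. In stems at most $8$, such an element $\gamma'$ is a multiple of $2$ or of $\nu$. In the first case $\gamma=0$. In the second case, $\chi'i\nu\in\pi_4=0$. Also $\theta'i\nu=0$, because $\pi_2N$ is generated by $i\wedge\tilde\eta$ and $\tilde\eta\wedge i$, and $\tilde\eta\nu\in\pi_5M=0$. Hence $4\alpha=0$ in every case.\hfill$\Box$

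\end{document}
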